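\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qi}{\mathsf{i}}
\newcommand{\qj}{\mathsf{j}}
\newcommand{\qk}{\mathsf{k}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sCl}{\sigma_{\mathrm{Cl}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
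\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Operators with empty left spectrum, noncommuting variables and the Clifford spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $S$-spectrum of a bounded operator is never empty. We determine when the same is true of the left spectrum, the set of scalars $s$ for which $s-T$ is not invertible. We construct a unitary operator on a quaternionic Hilbert space with empty left spectrum, and three bounded self-adjoint operators with empty Clifford spectrum. The latter answers a question of Cerjan, Lauric and Loring. We then show exactly where the phenomenon occurs. Over a finite-dimensional real algebra $\cF$, every bounded operator has nonempty left spectrum if and only if $\cF$ has a complex matrix algebra as a quotient. All quaternionic matrices over a Banach algebra have nonempty left spectrum if and only if the algebra has invariant basis number. The same criterion holds for the Clifford spectrum in $C^*$-algebras; in particular, the nonemptiness conjecture of Cerjan and Loring is true for Hermitian matrices. Finally, the matrix coefficients of everywhere defined quaternionic left resolvents are precisely the real analytic functions on $\hh\cup\{\infty\}$ that vanish at infinity.
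\end{abstract}

\maketitle

\noindent AMS Classification 47A10, 47A13, 47S05, 46L80.

\tableofcontents

\section{Introduction}

Complex spectral theory rests on Gelfand's theorem that the spectrum of a bounded operator is not empty. When the scalars are quaternions, or when several noncommuting operators are assembled into one operator with coefficients in a Clifford algebra, there is more than one candidate for the spectrum. The first test of each candidate is whether Gelfand's theorem survives.

\medskip
The $S$-spectrum, which consists of the $s$ such that $T^2-2\Re(s)T+|s|^2$ is not invertible, passes this test. It carries a functional calculus for slice hyperholomorphic functions \cite{CGK,CSS} and a spectral theorem for normal operators \cite{ACK}. Colombo, Gantner, Kimsey and Sabadini \cite{CGKS} showed that nonemptiness and the functional calculus hold for a large class of real algebras and for arbitrary two-sided Banach modules over them. They call this the universality property.

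\medskip
The more obvious candidate is the \emph{left spectrum}, which consists of the $s$ such that $s-T$ is not invertible. Wood \cite{Wood} proved by homotopy theory that it is nonempty for every quaternionic matrix; see \cite{MP,Sebek} for later work on matrices. For operators it was defined alongside the $S$-spectrum \cite{CGSS} and then set aside, because no notion of hyperholomorphicity could be found for $s\mapsto(s-T)^{-1}$, see \cite{CGP}. To our knowledge two basic questions have remained unanswered. Does Wood's theorem hold for bounded operators? Which functions does the left resolvent produce?

\medskip
The first question has been raised explicitly for tuples of noncommuting self-adjoint operators. Their \emph{Clifford spectrum} is the set of $\lambda\in\rr^d$ for which the spectral localizer $\sum_a\gamma_a\otimes(T_a-\lambda_a)$ is not invertible, where the $\gamma_a$ are Clifford matrices. It was studied by Kisil \cite{Kisil} and is used in the theory of topological insulators \cite{Loring}. Nonemptiness was claimed in \cite{Kisil} by way of the monogenic spectrum; see the discussion in \cite{CLL2}. Cerjan and Loring \cite[\S8]{CL} state it as a conjecture for matrices, and Cerjan, Lauric and Loring \cite{CLL1} record it as unknown for bounded operators. It is known for pairs, for commuting tuples, for three matrices one of which commutes with the others \cite{CLL1}, and for matrices of size two \cite{CLL2,Sykora}.

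\medskip
We settle these questions. Let $\cF$ be a finite-dimensional real algebra and let $\cA$ be a real Banach algebra, both associative and unital. An \emph{operator} is an element of $\cF\otimes\cA$. When $\cA=\cB(V)$ for a real Banach space $V$, this is a bounded right linear operator on the two-sided module $\cF\otimes V$. Our results are the following.

\smallskip
(I) \emph{There is a unitary operator on a quaternionic Hilbert space with empty left spectrum. For every $d\geq3$ there are $d$ bounded self-adjoint operators with empty Clifford spectrum} (Theorem \ref{unitary} and Corollary \ref{clifford}).

(II) \emph{Every operator over $\cF$ has nonempty left spectrum if and only if $\cF$ has a quotient isomorphic to some $M_r(\cc)$} (Theorem \ref{scalars}).

(III) \emph{All quaternionic matrices over $\cA$ have nonempty left spectrum if and only if $\cA$ has invariant basis number. For $C^*$-algebras and $d\geq3$ the same criterion holds for the Clifford spectrum} (Theorem \ref{ibn}). In particular the conjecture of Cerjan and Loring is true for Hermitian matrices of every size.

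(IV) \emph{The functions $\langle y,(s-T)^{-1}x\rangle$, where $T$ is a quaternionic Hilbert space operator with empty left spectrum, are exactly the real analytic functions on $\hh\cup\{\infty\}$ that vanish at $\infty$} (Theorem \ref{functions}).

\smallskip
Thus the passage to the second order operator in the definition of the $S$-spectrum answers a real obstruction. The left spectrum cannot carry a spectral theorem, and the left resolvent obeys no Liouville theorem and no maximum principle.

\begin{remark}
The positive half of (III) is Wood's argument combined with Bott periodicity. The main work lies in the examples. Kuiper's theorem \cite{Kuiper} removes the topological obstruction on a Hilbert space, but it only gives a continuous family of invertible operators, and we need a family of the form $s-T$ with $T$ constant. We give two independent constructions. Both use Schur complements and a form of the Eilenberg swindle. The first works for all the algebras in (II). It averages over a Grassmannian, and it succeeds because $|s|^{-2}$ is locally integrable on $\hh$, which is false on $\cc$. The second works in Banach algebras and preserves self-adjointness. It starts from a $3\times3$ matrix with four left eigenvalues of local degree $+1$ and one of local degree $-1$. The same tetrahedral pattern of signs is known for the zeros of a monopole Higgs field \cite{Sutcliffe}.
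\end{remark}

The paper has six sections. Section \ref{secdef} contains the definitions and the topological obstruction. In Section \ref{secabs} we treat a general algebra $\cF$, and in Section \ref{secnormal} normal quaternionic operators and paravector operators. Section \ref{secfun} describes the left resolvent as a function of $s$. In Section \ref{secfinal} we prove (III) and apply it to noncommuting matrices and to free probability.

\section{The left spectrum and a topological obstruction}\label{secdef}

All algebras are associative, unital and nonzero. Tensor products are over $\rr$, except in \eqref{localizer}, and in $\cF\otimes\cA$ the elements of $\cF$ commute with those of $\cA$. The quaternion units are $\qi,\qj,\qk$, and the unit of $\cc$ is $\iota$. The Clifford algebra $\rr_n$ has anticommuting generators $e_1,\dots,e_n$ with $e_a^2=-1$. A \emph{paravector} is an element $s_0+\sum_as_ae_a$ of $\rr_n$, and a \emph{paravector operator} is an element $T_0+\sum_ae_aT_a$ with $T_a\in\cA$. The letter $\cH$ denotes a separable infinite-dimensional real Hilbert space. Inner products are conjugate linear in the first variable.

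\begin{definition}
The \emph{left spectrum} of $T\in\cF\otimes\cA$ is
\[
\sigma_L(T):=\{s\in\cF:\ s-T\text{ is not invertible in }\cF\otimes\cA\}.
\]
\end{definition}

We let $s$ range over all of $\cF$. Hence an empty left spectrum stays empty if $s$ is restricted to the weak cone used in \cite{CGKS}.

\begin{definition}
Let $T_1,\dots,T_d$ be self-adjoint elements of a complex $C^*$-algebra $\cA$, and let $\gamma_1,\dots,\gamma_d\in M_N(\cc)$ be anticommuting self-adjoint unitaries. The \emph{Clifford spectrum} $\sCl(T_1,\dots,T_d)$ is the set of $\lambda\in\rr^d$ such that
\begin{equation}\label{localizer}
L_\lambda:=\sum_{a=1}^d\gamma_a\otimes(T_a-\lambda_a)\in M_N(\cA)
\end{equation}
is not invertible. It does not depend on the choice of the $\gamma_a$, see \cite[\S2]{CLL1}.
\end{definition}

We use two classical facts, valid for odd $n$. By Bott periodicity there is an isomorphism $K_0(\cC)\cong\pi_n(GL_\infty(\cC))$ that is natural in the complex Banach algebra $\cC$, see \cite[\S\S8--9]{Blackadar}. By \cite{ABS}, if $\rho:\rr_n\to M_N(\cc)$ is an irreducible complex representation, then its restriction to the sphere $S^n$ of unit paravectors generates $\pi_n(GL_\infty(\cc))\cong\mathbb{Z}$.

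\begin{proposition}\label{obstruction}
Let $n$ be odd, let $\rho$ be as above and let $\cC$ be a complex Banach algebra. Suppose that $X\in M_N(\cC)$ and that $\rho(s)-X$ is invertible for every paravector $s$. Then $[1]=0$ in $K_0(\cC)$.
\end{proposition}

\begin{proof}
Choose $R$ so large that $R\rho(s)-\tau X$ is invertible for all $s\in S^n$ and $\tau\in[0,1]$. These maps, followed by $s\mapsto t\rho(s)-X$ with $t$ decreasing from $R$ to $0$, contract $\rho|_{S^n}$ to a constant in $GL_N(\cC)$. Multiplying by the inverse of the value at $s=1$ makes the homotopy a based one. By naturality for $\cc\to\cC$, the class of $\rho|_{S^n}$ corresponds to $\pm[1]$.
\end{proof}

The examples in Section \ref{secnormal} need a slightly stronger condition than $[1]=0$. It is given by Leavitt's relations \cite{Leavitt}.

\begin{assumption}\label{ASS}
For $N=2$ there are $c_1,\dots,c_N,c_1',\dots,c_N'\in\cA$ such that
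\begin{equation}\label{leavitt}
c_m'c_l=\delta_{ml},\qquad\sum_{m=1}^Nc_mc_m'=1.
\end{equation}
We speak of the \emph{involutive case} if $\cA$ has a continuous involution and $c_m'=c_m^*$. We then give $\hh\otimes\cA$ the involution $(q\otimes a)^*=\bar q\otimes a^*$.
\end{assumption}

\begin{remark}\label{matrices}
The assumption holds for $\cB(V)$ exactly when $V\cong V\oplus V$, and $\cB(\cH)$ is in the involutive case. It implies \eqref{leavitt} for every $N$, since any pair $(c,c')$ in a family can be replaced by the two pairs $(cc_m,c_m'c')$, $m=1,2$. Therefore $(a_{ml})\mapsto\sum c_ma_{ml}c_l'$ is an isomorphism of $M_N(\cA)$ onto $\cA$. In the involutive case it preserves the involution.
\end{remark}

\section{The left spectrum over a finite-dimensional real algebra}\label{secabs}

The essential case is $\cF=M_r(\hh)$, with $r\geq1$ fixed. Let $Z$ be the Grassmannian of orthogonal projections of rank $r$ in $M_{2r}(\hh)$. We write $\E$ for integration over $\Pi\in Z$ with respect to the probability measure invariant under the unitary group $\Sp(2r)$ of $\hh^{2r}$. For $t\geq1$ and $\Pi\in Z$ we put
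\[
A:=t\,\Pi+t^{-1}(1-\Pi).
\]
Given also $P\in Z$, let $G$ be the inverse of the compression of $A$ to $\ran P$, and let $G'$ be the inverse of the compression of $A^{-1}$ to $\ker P$. Both are extended by zero on the orthogonal complement.

\begin{lemma}\label{average}
One can choose $t$ so that the following hold for every $P\in Z$.

(I) $A-AGA=G'$ for every $\Pi\in Z$.

(II) $\E\,[GA]=P$.

(III) $\E\|G\|^2<1/4$ and $\E\|G'\|^2<1/4$.
\end{lemma}

\begin{proof}
The matrices $A^{1/2}GA^{1/2}$ and $A^{-1/2}G'A^{-1/2}$ are the orthogonal projections onto $A^{1/2}\ran P$ and $A^{-1/2}\ker P$. These subspaces are orthogonal complements, so the two matrices add up to $1$. This gives (I).

We have $GAP=P$. Conjugating $\Pi$ by the unitary $2P-1$ preserves the measure and changes the sign of $GA(1-P)$. Hence $\E[GA(1-P)]=0$, which gives (II).

By invariance the integrals in (III) do not depend on $P$. They are equal, because replacing $(P,\Pi)$ by $(1-P,1-\Pi)$ interchanges $G$ and $G'$. Let $P$ project onto the first $r$ coordinates, and let $\sigma$ be the least eigenvalue of the compression of $\Pi$ to $\ran P$. From $A\geq t^{-1}$ and $A\geq t\Pi$ we get
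\[
\|G\|\leq\min\{t,(t\sigma)^{-1}\},\qquad\text{and so}\qquad\|G\|^2\leq\sigma^{-1}.
\]
If $\E\,\sigma^{-1}<\infty$, dominated convergence shows that $\E\|G\|^2\to0$ as $t\to\infty$, and (III) follows.

To prove integrability, realize $\Pi$ as the projection onto the range of $\binom{X_1}{X_2}$, where $X_1,X_2\in M_r(\hh)$ have independent standard Gaussian real coordinates. Its compression to $\ran P$ is $X_1(X_1^*X_1+X_2^*X_2)^{-1}X_1^*$, with inverse $1+(X_2X_1^{-1})^*X_2X_1^{-1}$. Thus
\[
\E\,\sigma^{-1}\leq1+\E\|X_2\|^2\ \E\|X_1^{-1}\|^2.
\]
The length of the $m$-th row of $X_1^{-1}$ is the reciprocal of the distance from the $m$-th column of $X_1$ to the right $\hh$-span of the other columns. This distance is distributed as $|g|$, where $g$ is a standard Gaussian vector in $\rr^4$. Since $\E|g|^{-2}<\infty$, the proof is complete.
\end{proof}

For a real Hilbert space $\cG$ we write $\cG^\sharp:=\hh^{2r}\otimes\cG$. This is a quaternionic Hilbert space with scalars acting on the right. Matrices in $M_{2r}(\hh)$ act on the first factor. They commute with operators between real Hilbert spaces, which act on the second factor. For $s\in M_r(\hh)$ let $P_s\in Z$ be the projection onto the graph $\{(v,sv):v\in\hh^r\}$, and let $P_\infty$ be the projection onto $0\oplus\hh^r$. We put $u(s):=2P_s-1$, also for $s=\infty$.

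The next theorem is needed in this section only for $\cG=\{0\}$. Its second part will be used in Section \ref{secfun}.

\begin{theorem}\label{core}
Let $\cG$ be a separable real Hilbert space and let $\Lambda$ be a right linear operator on $\cG^\sharp$ with $\|\Lambda\|<1$. There are a separable infinite-dimensional real Hilbert space $\cK$ and $T\in M_r(\hh)\otimes\cB(\cK)$ with the following properties.

(I) The operator $s-T$ is invertible for every $s\in M_r(\hh)$.

(II) There are bounded right linear operators $B:\cG^\sharp\to\hh^r\otimes\cK$ and $C:\hh^r\otimes\cK\to\cG^\sharp$ such that
\[
(1-\Lambda u(s))^{-1}=(1-\Lambda u(\infty))^{-1}+C(s-T)^{-1}B,\qquad s\in M_r(\hh).
\]
\end{theorem}

\begin{proof}
Put $\cW:=\cH\oplus\cG$ and $\cK:=L^2(Z;\cW)$. Let $J:\cW\to\cK$ be the inclusion of the constant functions, so that $J^*=\E$. The functions $A,G,G'$ of $\Pi$ are bounded and act on $\cK^\sharp$ by multiplication. By Lemma \ref{average},
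\begin{equation}\label{small}
J^*GAJ=P,\qquad\|J^*G\|=\|GJ\|<\tfrac12,\qquad\|G'J\|<\tfrac12.
\end{equation}
Choose a unitary map $h\mapsto(Rh,Sh)$ of $\cH$ onto $\cK\oplus\cH$, and extend $R$ to $\cW$ by zero on $\cG$. On $\cW^\sharp=\cH^\sharp\oplus\cG^\sharp$ define
\[
\Theta_0:=S\oplus(1+\Lambda),\qquad\Theta_1:=(1-S)\oplus(-2\Lambda).
\]
Note that $\|\Theta_1\|\leq2$. Consider the operator on $\cK^\sharp\oplus\cW^\sharp$ given by
\[
L(x,w):=\big(A(x-Jw)+Rw,\ \Theta_0w+\Theta_1J^*x\big).
\]
It does not depend on $P$. We claim that, for every $P\in Z$, its restriction
\[
L_P:\ P\cK^\sharp\oplus\cW^\sharp\longrightarrow\cK^\sharp\oplus\cW^\sharp
\]
is invertible.

\smallskip
\emph{Step 1: an auxiliary operator.} Between the same two spaces define
\begin{gather*}
D(x,w):=\big(Ax+Rw,\ (\Theta_0+\Theta_1P)w\big),\\
D_+(x,w):=(0,\Theta_1J^*x),\qquad D_-(x,w):=(-AJw,0).
\end{gather*}
We solve $D(x,w)=(f,g)$, where $g=(g_1,g_2)\in\cH^\sharp\oplus\cG^\sharp$. With $u=2P-1$ we have
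\[
\Theta_0+\Theta_1P=\big(P+S(1-P)\big)\oplus(1-\Lambda u).
\]
Since $P$ commutes with $R$ and $S$, the solutions $w=(w_1,w_2)$ of the second equation are
\begin{equation}\label{solw}
w_1=Pg_1+S^*(1-P)g_1+R^*y,\qquad w_2=(1-\Lambda u)^{-1}g_2,
\end{equation}
with $y\in(1-P)\cK^\sharp$ arbitrary. Because $RS^*=0$ and $RR^*=1$, the first equation becomes $Ax+y=f-RPg$. Its unique solution with $x\in P\cK^\sharp$ is
\begin{equation}\label{solx}
x=G(f-RPg),\qquad y=(1-AG)(f-RPg).
\end{equation}
So $D$ is invertible.

\smallskip
\emph{Step 2: factorization of $L_P$.} By \eqref{solw}, \eqref{solx} and Lemma \ref{average} (I),
\begin{equation}\label{factors}
\begin{split}
D^{-1}D_-(x,w)&=(-GAJw,\ -R^*G'Jw),\\
D_+D^{-1}(f,g)&=\big(0,\ \Theta_1J^*G(f-RPg)\big).
\end{split}
\end{equation}
Hence \eqref{small} gives $D_+D^{-1}D_-(x,w)=(0,-\Theta_1Pw)$. This cancels the only term of $D$ that contains $P$, and we obtain
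\begin{equation}\label{factorization}
L_P=D+D_++D_-+D_+D^{-1}D_-=(1+D_+D^{-1})\,D\,(1+D^{-1}D_-).
\end{equation}
By \eqref{factors} the outer factors are block triangular. Their diagonal blocks are identities and the two operators
\[
1-\Theta_1J^*GRP,\qquad1-R^*G'J.
\]
Both are invertible by \eqref{small} and the Neumann series. This proves the claim.

\smallskip
\emph{Step 3: the operator $T$.} Write $x=(x_1,x_2)$ with $x_1,x_2\in\hh^r\otimes\cK$, and write $L(x,w)=L_1x_1+L_2(x_2,w)$. Here $L_2=L_{P_\infty}$ is invertible. Define $T$ and $T'$ by
\[
L_2^{-1}L_1v=(-Tv,T'v).
\]
Then $T$ is a bounded right linear operator on $\hh^r\otimes\cK$, that is, an element of $M_r(\hh)\otimes\cB(\cK)$. We have
\begin{equation}\label{graph}
L_2^{-1}L_{P_s}\big((v,sv),w\big)=\big((s-T)v,\ w+T'v\big).
\end{equation}
The left side is an invertible function of $(v,w)$. Therefore $s-T$ is invertible, which proves (I).

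For (II), let $\xi\in\cG^\sharp\subset\cW^\sharp$. Since $R$ vanishes on $\cG$, the factor $1+D_+D^{-1}$ fixes $(0,\xi)$. Since $R^*$ maps into $\cH$, the factor $1+D^{-1}D_-$ does not change $\cG^\sharp$-components. So by \eqref{factorization} and \eqref{solw} the $\cG^\sharp$-component of $L_P^{-1}(0,\xi)$ is $(1-\Lambda u)^{-1}\xi$. Now write $L_2^{-1}(0,\xi)=(B\xi,B'\xi)$. By \eqref{graph} the $\cW^\sharp$-component of $L_{P_s}^{-1}(0,\xi)$ is
\[
B'\xi-T'(s-T)^{-1}B\xi.
\]
Taking $\cG^\sharp$-components gives (II), where $C$ is the $\cG^\sharp$-component of $-T'$.
\end{proof}

\begin{theorem}[Gelfand's theorem over a real algebra]\label{scalars}
Let $\cF$ be a finite-dimensional real algebra.

(I) If $\cF$ has a quotient isomorphic to some $M_r(\cc)$, then $\sigma_L(T)\neq\emptyset$ for every real Banach algebra $\cA$ and every $T\in\cF\otimes\cA$.

(II) Otherwise there is $T\in\cF\otimes\cB(\cH)$ with $\sigma_L(T)=\emptyset$.
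\end{theorem}

\begin{proof}
(I) Let $\pi:\cF\to M_r(\cc)$ be onto. Since $M_r(\cc)\otimes\cA$ is a complex Banach algebra, there is $z\in\cc$ such that $z-(\pi\otimes\mathrm{id})(T)$ is not invertible. Every $s$ with $\pi(s)=z$ lies in $\sigma_L(T)$.

(II) For $M_r(\hh)$ this is Theorem \ref{core}. The same operator serves for $M_r(\rr)$, because
\[
M_r(\hh)\otimes\cB(\cK)=M_r(\rr)\otimes\hh\otimes\cB(\cK)\subset M_r(\rr)\otimes\cB(\hh\otimes\cK),
\]
where $\hh\otimes\cK$ is regarded as a real Hilbert space. In general, let $\mathcal N$ be the radical of $\cF$. By Wedderburn's theorem and the hypothesis, $\cF/\mathcal N$ is a direct sum of matrix algebras over $\rr$ and $\hh$. Choose an operator with empty left spectrum for each summand, and lift their sum to $T\in\cF\otimes\cB(\cH)$. Every $s-T$ is invertible modulo the nilpotent ideal $\mathcal N\otimes\cB(\cH)$, and hence is invertible.
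\end{proof}

\begin{remark}
The algebra $\rr_n$ falls under (I) exactly when $n\equiv1\pmod4$. For all other $n$ there is a full Clifford operator $T$, in the sense of \cite{CGKS}, such that $s-T$ is invertible for every Clifford number $s$.
\end{remark}

\section{Normal quaternionic operators and paravector operators}\label{secnormal}

We turn to the second construction. For a column $w\in\hh^3$ define the real linear map
\[
\Phi_w:\Im\hh\to\Im\hh,\qquad\Phi_w\nu:=w^*\nu w.
\]

\begin{lemma}\label{five}
The left spectrum of the anti-self-adjoint matrix
\[
M:=\begin{pmatrix}0&\qj&\qk\\ \qj&\qi&0\\ \qk&0&-\qi\end{pmatrix}
\]
consists of the five points
\[
\lambda_0=0,\qquad\lambda_{1,2}=\tfrac13(\qi\pm\sqrt2\,\qj),\qquad\lambda_{3,4}=\tfrac13(-\qi\pm\sqrt2\,\qk).
\]
Each $\ker(\lambda_m-M)$ is a quaternionic line $v_m\hh$. Moreover $\det\Phi_{v_0}<0$, and $\det\Phi_{v_m}>0$ for $m=1,\dots,4$.
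\end{lemma}

\begin{proof}
If $Mv=\lambda v$ with $v\neq0$, the real part of $v^*Mv=v^*\lambda v$ gives $\Re\lambda=0$. So let $\lambda=x\qi+y\qj+z\qk$. For $\lambda=\qi$, the second, third and first rows of $(\lambda-M)v=0$, in this order, force $v=0$. The case $\lambda=-\qi$ is similar. For $\lambda\neq\pm\qi$ the solutions of the last two rows are the right multiples of
\[
v(\lambda):=\big(1,\ (\lambda-\qi)^{-1}\qj,\ (\lambda+\qi)^{-1}\qk\big)^{\mathsf T}.
\]
We have
\begin{equation}\label{schurM}
(\lambda-M)v(\lambda)=(F(\lambda),0,0)^{\mathsf T},\qquad F(\lambda):=\lambda-\qj(\lambda-\qi)^{-1}\qj-\qk(\lambda+\qi)^{-1}\qk.
\end{equation}
With $p=|\lambda-\qi|^{-2}$ and $q=|\lambda+\qi|^{-2}$, the coordinates of $F$ are
\[
F=\big(x(1+p+q)-p+q,\ \ y(1-p+q),\ \ z(1+p-q)\big).
\]

If $y=z=0$, the first coordinate is $x(x^2+1)/(x^2-1)$, and we find the zero $\lambda_0$. If $F=0$ and $y\neq0$, then $p=1+q$, and hence $z=0$ and $2px=1$. The identity $1/q-1/p=4x$ now gives $q=1/2$, $p=3/2$, $x=1/3$ and $y^2=2/9$. These are the zeros $\lambda_1,\lambda_2$. The map $(x,y,z)\mapsto(-x,z,y)$ commutes with $F$, so the zeros with $z\neq0$ are $\lambda_3,\lambda_4$.

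Put $v_m=v(\lambda_m)$. Since $\lambda_m-M$ is anti-self-adjoint, $v_m^*(\lambda_m-M)=0$. Differentiating \eqref{schurM} and multiplying by $v_m^*$ therefore shows that $\Phi_{v_m}$ is the differential of $F$ at $\lambda_m$. At $\lambda_0$ and at $\lambda_{1,2}$ the Jacobian matrices are
\[
\begin{pmatrix}-1&0&0\\0&1&0\\0&0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1/9&7y/3&0\\-11y/3&8/9&0\\0&0&2\end{pmatrix},
\]
with determinants $-1$ and $4$. By symmetry the determinant at $\lambda_{3,4}$ is also $4$.
\end{proof}

The Cayley transform moves these five points into a finite group.

\begin{lemma}\label{cayley}
There are a unitary matrix $Q\in M_3(\hh)$, a group $\Gamma$ of $24$ unit quaternions and a homomorphism $\chi:\Gamma\to\mathbb Z/3$ with the following properties.

(I) The left spectrum of $Q$ consists of five points $\omega_0=1,\omega_1,\dots,\omega_4$ of $\Gamma$, and $\chi(\omega_m)=1$ for $m=1,\dots,4$.

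(II) We have $\ker(\omega_m-Q)=w_m\hh$ with unit vectors $w_m$ such that $\Phi_{w_0}$ is negative definite and $\Phi_{w_1},\dots,\Phi_{w_4}$ are positive definite.
\end{lemma}

\begin{proof}
Let $Q:=(1+M)(1-M)^{-1}$. Then $1+Q$ is invertible, and for $s\neq-1$
\[
s-Q=(s+1)\big((s+1)^{-1}(s-1)-M\big)(1-M)^{-1}.
\]
So $\sigma_L(Q)$ consists of the points $\omega_m=(1+\lambda_m)(1-\lambda_m)^{-1}$, and the kernels are spanned by $(1-M)v_m=(1-\lambda_m)v_m$. For $m\geq1$ we have $|\lambda_m|^2=1/3$, so $\omega_m=(1+3\lambda_m)/2$. In terms of the quaternion units $\qi$, $\qj'=(\qj-\qk)/\sqrt2$, $\qk'=(\qj+\qk)/\sqrt2$, these are the four numbers
\[
\tfrac12(1\pm\qi\pm\qj'\pm\qk')\qquad\text{with an even number of minus signs.}
\]
Let $\Gamma$ be the group of Hurwitz units for this basis. Its normal subgroup $\{\pm1,\pm\qi,\pm\qj',\pm\qk'\}$ has quotient $\mathbb Z/3$. The elements $\omega_1,\dots,\omega_4$ lie outside this subgroup and are conjugate under it, so they have the same nonzero image. This proves (I).

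For nonzero quaternions $a,b$ we have $\Phi_{avb}\nu=\bar b\,\Phi_v(\bar a\nu a)\,b$. The maps $\nu\mapsto\bar b\nu b$ are exactly the positive multiples of rotations of $\Im\hh$. Thus the factor $1-\lambda_m$ does not change the sign of the determinant. By polar decomposition, a real $3\times3$ matrix with positive determinant is a rotation times a positive definite matrix. One with negative determinant is a rotation times a negative definite matrix. So (II) holds with $w_m=(1-\lambda_m)v_mb_m$ for suitable $b_m\in\hh$.
\end{proof}

In the direct sum of the matrices $gQ$, $g\in\Gamma$, each point of $\Gamma$ is a left eigenvalue four times with positive sign and once with negative sign. Under Assumption \ref{ASS} one copy of $\cA$ is isomorphic to four, so the two signs can be cancelled.

\begin{theorem}\label{unitary}
Let $\cA$ satisfy Assumption \ref{ASS}. Then there is $U\in\hh\otimes\cA$ with $\sigma_L(U)=\emptyset$. In the involutive case $U$ can be chosen unitary.
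\end{theorem}

\begin{proof}
By Remark \ref{matrices} we may work in $\hh\otimes M_{72}(\cA)$. We write its elements as matrices indexed by $\Gamma\times\Gamma$ with blocks in $M_3(\hh)\otimes\cA$. Let $U_0:=\diag(gQ)_{g\in\Gamma}$. The block $s-gQ$ is singular exactly when $s=g\omega_m$ for some $m$, and then its kernel is $w_m\hh$. Hence $\sigma_L(U_0)=\Gamma$.

Take a family \eqref{leavitt} with $N=4$ and define $W$ by
\[
W_{g\omega_m,\,g}:=w_0w_m^*\,c_m,\qquad W_{g,\,g\omega_m}:=-w_mw_0^*\,c_m',\qquad g\in\Gamma,\quad m=1,\dots,4,
\]
all other blocks being zero. Since $\chi(\omega_m)=1$, no position is assigned twice, and $W_{g,g'}=0$ whenever $\chi(g)=\chi(g')$. Put
\[
U_\varepsilon:=U_0\exp(\varepsilon W).
\]
In the involutive case $W^*=-W$, so $U_\varepsilon$ is unitary. We show that $\sigma_L(U_\varepsilon)=\emptyset$ for small $\varepsilon>0$.

Fix $h\in\Gamma$. Write $s=h(1+\mu)$ and $\delta:=|\mu|+\varepsilon$. Then
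\begin{equation}\label{expansion}
h^{-1}(s-U_\varepsilon)=(1-h^{-1}U_0)+\mu-\varepsilon h^{-1}U_0W+O(\varepsilon^2).
\end{equation}
Let $E$ be the $72\times5$ quaternionic matrix whose $m$-th column, $0\leq m\leq4$, is $w_m$ placed in the block $g_m:=h\omega_m^{-1}$. Its columns are an orthonormal basis of the fixed space of the unitary matrix $h^{-1}U_0$. Complete them to an orthonormal basis of $\hh^{72}$. In this basis $1-h^{-1}U_0=0\oplus K$ with $K$ invertible. Since $E^*h^{-1}U_0=E^*$, the operator \eqref{expansion} takes the form
\begin{equation}\label{blocks}
\begin{pmatrix}\Delta+O(\delta^2)&O(\delta)\\O(\delta)&K+O(\delta)\end{pmatrix},\qquad\Delta:=E^*\mu E-\varepsilon E^*WE.
\end{equation}

Put $d_m:=w_m^*\mu w_m$. Let $c$ be the row $(c_1,\dots,c_4)$ and let $c'$ be the column of the $c_m'$, so that $c'=c^{-1}$. The elements $g_1,\dots,g_4$ have the same value of $\chi$, and $g_0=g_m\omega_m$. Therefore
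\[
\Delta=\begin{pmatrix}d_0&-\varepsilon c\\ \varepsilon c'&\diag(d_1,\dots,d_4)\end{pmatrix}.
\]
The $c_m$ and $c_m'$ commute with quaternions. So multiplying $\Delta$ by $\diag(c',1)$ on the left and by $\diag(c,1)$ on the right turns it, up to a permutation, into the direct sum of the four matrices
\[
\Delta_m:=\begin{pmatrix}d_0&-\varepsilon\\ \varepsilon&d_m\end{pmatrix}\in M_2(\hh),\qquad m=1,\dots,4.
\]

We claim that $\Delta_m$ is invertible for all $(\mu,\varepsilon)\neq(0,0)$. Since $\Delta_m-\Re\mu$ is anti-self-adjoint, we may assume $\mu\in\Im\hh$, so that $d_l=\Phi_{w_l}\mu$ for all $l$. The claim is clear if $\mu=0$ or $\varepsilon=0$. Otherwise a nonzero kernel vector would give $d_md_0=-\varepsilon^2$. Then $d_m=\varepsilon^2d_0/|d_0|^2$ would be a positive multiple of $d_0$. This is impossible, because Lemma \ref{cayley} (II) gives $\langle\mu,d_m\rangle>0>\langle\mu,d_0\rangle$ in $\Im\hh=\rr^3$.

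The matrices $\Delta_m$ are real linear in $(\mu,\varepsilon)$. By homogeneity and compactness, $\|\Delta^{-1}\|\leq C/\delta$ with $C$ independent of $\mu$ and $\varepsilon$. For small $\delta$ the Schur complement of the lower right block in \eqref{blocks} is $\Delta+O(\delta^2)$, and so it is invertible. As $\Gamma$ is finite, there is $\delta_0>0$ such that $s-U_\varepsilon$ is invertible whenever $\operatorname{dist}(s,\Gamma)<\delta_0$ and $0<\varepsilon<\delta_0$.

On the set where $\operatorname{dist}(s,\Gamma)\geq\delta_0$, the function $(s-U_0)^{-1}$ is continuous and tends to zero at infinity, so it is bounded. Since $U_\varepsilon\to U_0$, the operator $s-U_\varepsilon$ is invertible on this whole set when $\varepsilon$ is small.
\end{proof}

To reach paravector operators and the Clifford spectrum we must remove the scalar component.

\begin{theorem}\label{vector}
Let $\cA$ satisfy Assumption \ref{ASS}. There are $T_1,T_2,T_3\in\cA$ such that
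\[
\sigma_L(\qi T_1+\qj T_2+\qk T_3)=\emptyset.
\]
In the involutive case $T_1,T_2,T_3$ can be chosen self-adjoint.
\end{theorem}

\begin{proof}
Let $U$ be as in Theorem \ref{unitary} and put $X:=(U-1)(U+1)^{-1}$. Then $1-X=2(U+1)^{-1}$, and for $s\neq1$
\[
s-X=(1-s)\big((1-s)^{-1}(1+s)-U\big)(U+1)^{-1}.
\]
So $\sigma_L(X)=\emptyset$. Write $X=X_0+\underline X$ with $\underline X=\qi X_1+\qj X_2+\qk X_3$. In the involutive case $X^*=-X$, which means that $X_0^*=-X_0$ and that $X_1,X_2,X_3$ are self-adjoint.

Put $B_\pm:=\qj\pm\qi X_0/2$ and $Y:=1-X_0^2/4$. Direct multiplication gives
\begin{equation}\label{BkB}
B_+\qk B_-=X_0+\qk Y,\qquad B_-\qk B_+=-X_0+\qk Y.
\end{equation}
For $\tau>0$ consider
\[
T:=\begin{pmatrix}\underline X-\qk Y&\tau B_+\\ \tau B_-&\tau^2\qk+\underline X+\qk Y\end{pmatrix}\in\hh\otimes M_2(\cA)\cong\hh\otimes\cA.
\]
Its scalar component is zero, and in the involutive case its other three components are self-adjoint. It remains to show that $\sigma_L(T)=\emptyset$ for large $\tau$. Put $s':=s-\tau^2\qk$. The diagonal blocks of $s-T$ are
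\[
\alpha:=s-\underline X+\qk Y,\qquad\beta:=s'-\underline X-\qk Y.
\]

Suppose first that $|s|\geq R$ and $|s'|\geq R$, with $R$ large. Then $\|\alpha^{-1}\|\leq C/|s|$ and $\|\beta^{-1}\|\leq C/|s'|$. One of $|s|,|s'|$ is at least $\tau^2/2$, so
\[
\|\tau^2\alpha^{-1}B_+\beta^{-1}B_-\|\leq C'/R,
\]
with $C'$ independent of $\tau$ and $R$. Fix a large $R>C'$. Then $s-T$ is invertible in this region for every $\tau$.

Now let $\tau\to\infty$. Uniformly for $|s|\leq R$ we have $\tau^2\beta^{-1}\to\qk$, and \eqref{BkB} gives
\[
\alpha-\tau^2B_+\beta^{-1}B_-=s-X+o(1).
\]
Uniformly for $|s'|\leq R$ we have $\tau^2\alpha^{-1}\to-\qk$, and \eqref{BkB} gives
\[
\beta-\tau^2B_-\alpha^{-1}B_+=s'-X+o(1).
\]
The left resolvent of $X$ is bounded on the closed ball of radius $R$. So for large $\tau$ these Schur complements are invertible, and $s-T$ is invertible in the two remaining regions.
\end{proof}

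\begin{corollary}\label{clifford}
Let $\cA$ satisfy Assumption \ref{ASS}.

(I) For every $n\geq2$ there is a paravector operator $T\in\rr_n\otimes\cA$ such that $s-T$ is invertible for every paravector $s$.

(II) If $\cA$ is a complex $C^*$-algebra, then for every $d\geq3$ there are $d$ self-adjoint elements of $\cA$ with empty Clifford spectrum. This applies to the bounded operators on any infinite-dimensional complex Hilbert space.
\end{corollary}

\begin{proof}
(I) Let $T_\hh=\qi T_1+\qj T_2+\qk T_3$ be as in Theorem \ref{vector}. For $n=2$ we have $\rr_2=\hh$ with $e_1=\qi$, $e_2=\qj$, and we take the paravector operator $\qk T_\hh$.

For $n\geq3$ take $T=e_1T_1+e_2T_2+e_3T_3$. Write $s-T=s_0+X+\nu$, where $X=\sum_{a\leq3}e_a(s_a-T_a)$ and $\nu=\sum_{a>3}s_ae_a$. Since $X$ and $\nu$ anticommute,
\[
(s_0+X+\nu)(s_0-X-\nu)=(t+X)(t-X),\qquad t:=(s_0^2+|\nu|^2)^{1/2},
\]
and the two factors on the left commute. There is an isomorphism $\rr_3\cong\hh\oplus\hh$ that sends $e_1,e_2,e_3$ to $(\qi,-\qi),(\qj,-\qj),(\qk,-\qk)$. Under it, each component of $t\pm X$ has the form $\pm(q-T_\hh)$ with $q\in\hh$. So $t\pm X$ are invertible, and hence so is $s-T$.

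(II) The row $c=(c_1,c_2)$ is invertible. Replacing it by the unitary row $(cc^*)^{-1/2}c$, we are in the involutive case, so $T_1,T_2,T_3$ can be chosen self-adjoint. Apply (I) with $n=d$. The homomorphism $\rr_d\otimes\cA\to M_N(\cA)$ defined by $e_a\mapsto\iota\gamma_a$ sends the invertible element $T-\sum_a\lambda_ae_a$ to $\iota L_\lambda$, where $L_\lambda$ is the localizer of $(T_1,T_2,T_3,0,\dots,0)$.
\end{proof}

\section{The functions generated by the left resolvent}\label{secfun}

We say that $f:\hh\to\hh$ is \emph{real analytic on $\hh\cup\{\infty\}$} if it is real analytic on $\hh$ and $s\mapsto f(s^{-1})$ extends real analytically to $s=0$. The value of the extension at $0$ is denoted by $f(\infty)$. The next theorem shows that left resolvents satisfy no condition beyond analyticity and decay.

\begin{theorem}[Realization theorem]\label{functions}
For $f:\hh\to\hh$ the following are equivalent.

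(I) There are $T\in\hh\otimes\cB(\cH)$ with $\sigma_L(T)=\emptyset$ and $x,y\in\hh\otimes\cH$ such that $f(s)=\langle y,(s-T)^{-1}x\rangle$ for all $s\in\hh$.

(II) The function $f$ is real analytic on $\hh\cup\{\infty\}$ and $f(\infty)=0$.
\end{theorem}

\begin{proof}
That (I) implies (II) follows from the analyticity of inversion and from $(s^{-1}-T)^{-1}=(1-sT)^{-1}s$.

The functions in (I) are closed under addition, by direct sums, and under right multiplication by quaternions. So for the converse we may assume that $f$ is real-valued. We use Section \ref{secabs} with $r=1$. The map
\[
s\mapsto u(s)=\frac1{1+|s|^2}\begin{pmatrix}1-|s|^2&2\bar s\\2s&|s|^2-1\end{pmatrix}
\]
is the inverse stereographic projection of $\hh\cup\{\infty\}$ onto the sphere
\[
S^4=\Big\{u=\begin{pmatrix}a&\bar q\\q&-a\end{pmatrix}:\ a\in\rr,\ q\in\hh,\ a^2+|q|^2=1\Big\}.
\]
We regard $f$ as a real analytic function on $S^4$. The group $\Sp(2)$ acts on $S^4$ by conjugation, through the covering $\Sp(2)\to SO(5)$. Put
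\[
\zeta(u):=a+\iota\Re q\in\cc,\qquad\zeta_g(u):=\zeta(g^*ug),\quad g\in\Sp(2).
\]

\emph{Step 1: an integral formula.} Expand $f=\sum_mf_m$ in spherical harmonics. Since $f$ is real analytic, there is $\theta<1$ with $\limsup\|f_m\|_{L^2}^{1/m}<\theta$, see \cite{Seeley}. The complex spherical harmonics of degree $m$ contain $\zeta^m$. They form pairwise inequivalent irreducible representations of $\Sp(2)$, whose dimensions $n_m$ grow polynomially. Put
\[
\kappa_m(g):=n_m\|\zeta^m\|_{L^2}^{-2}\,\langle\zeta_g^m,f_m\rangle_{L^2}.
\]
Schur's orthogonality relations for the Haar probability measure give $\int\kappa_m(g)\zeta_g^l\,dg=\delta_{ml}f_m$. Moreover $\|\zeta^m\|_{L^2}^{1/m}\to\max|\zeta|=1$. Hence $\kappa:=\sum_m\theta^{-m}\kappa_m$ converges uniformly, and summing a geometric series gives
\begin{equation}\label{integral}
f(u)=\int_{\Sp(2)}\frac{\kappa(g)}{1-\theta\zeta_g(u)}\,dg,\qquad u\in S^4.
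\end{equation}

\emph{Step 2: realization.} Let $\cG$ be $L^2(\Sp(2);\cc)$, regarded as a real Hilbert space. Then $\cG^\sharp=L^2(\Sp(2);\hh^2\otimes\cc)$, and $\iota$ commutes with all quaternionic matrices. Put
\[
N:=\frac12\begin{pmatrix}1&\iota\\ \iota&-1\end{pmatrix},\qquad\beta:=\frac1{\sqrt2}\begin{pmatrix}1\\ \iota\end{pmatrix}.
\]
Then $\|N\|=1$, and direct multiplication gives $Nu\beta=\zeta(u)\beta$. The vectors $\beta$ and $\iota\beta$ are orthonormal in $\hh^2\otimes\cc$, so $\langle g\beta,zg\beta\rangle=\Re z$ for $z\in\cc$ and $g\in\Sp(2)$.

Let $\Lambda$ be multiplication by $\theta gNg^*$, so that $\|\Lambda\|=\theta<1$. Let $\eta(g):=g\beta$ and $\xi(g):=\kappa(g)g\beta$. Since $gNg^*u\,g\beta=\zeta_g(u)\,g\beta$, formula \eqref{integral} yields
\[
\langle\eta,(1-\Lambda u)^{-1}\xi\rangle=\Re\int_{\Sp(2)}\frac{\kappa(g)}{1-\theta\zeta_g(u)}\,dg=f(u).
\]
By Theorem \ref{core} there is $T$ with empty left spectrum such that
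\[
f(s)=f(\infty)+\langle C^*\eta,(s-T)^{-1}B\xi\rangle.
\]
Since $f(\infty)=0$ and $\cK\cong\cH$, this is (I).
\end{proof}

\section{Noncommuting self-adjoint variables and concluding remarks}\label{secfinal}

We now show that, once matrices over $\cA$ are allowed, Proposition \ref{obstruction} is the only obstruction.

\begin{definition}
An algebra $\cA$ has \emph{invariant basis number} if every invertible rectangular matrix over $\cA$ is square. For $\cA=\cB(V)$ this means that the spaces $V,V^2,V^3,\dots$ are pairwise nonisomorphic.
\end{definition}

\begin{theorem}\label{ibn}
Let $\cA$ be a real Banach algebra and let $n\geq3$ be odd. The following are equivalent.

(I) The algebra $\cA$ has invariant basis number.

(II) For every $m$, every $T\in\hh\otimes M_m(\cA)$ has nonempty left spectrum.

(III) For every $m$, the left spectrum of every $T\in\rr_n\otimes M_m(\cA)$ contains a paravector.

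\noindent If $\cA$ is a complex $C^*$-algebra and $d\geq3$, they are also equivalent to the following.

(IV) For every $m$, every $d$-tuple of self-adjoint elements of $M_m(\cA)$ has nonempty Clifford spectrum.

\noindent Moreover, if a complex $C^*$-algebra $\cA$ itself contains a self-adjoint tuple with empty Clifford spectrum, then $[1]=0$ in $K_0(\cA)$.
\end{theorem}

\begin{proof}
We begin with the last assertion. Adjoining $T_{d+1}=0$ to a tuple replaces $L_\lambda^2$ by $L_\lambda^2+\lambda_{d+1}^2$, so an empty Clifford spectrum stays empty. We may therefore take the tuple to be $(T_0,\dots,T_k)$ with $k$ odd. Let $\rho$ be an irreducible complex representation of $\rr_k$ in which the $\rho(e_a)$ are anti-self-adjoint, and choose
\[
\gamma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma_a=\begin{pmatrix}0&\rho(e_a)\\-\rho(e_a)&0\end{pmatrix},\quad a=1,\dots,k.
\]
Then $L_\lambda$ has zero diagonal blocks. Its upper right block is $X-\rho(\lambda_0+\sum_a\lambda_ae_a)$, where $X=T_0+\sum_a\rho(e_a)T_a$. This block is invertible for all $\lambda$, and Proposition \ref{obstruction} gives $[1]=0$.

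Suppose that one of (II), (III), (IV) fails. In case (IV) we have just seen that $[1]=0$ in $K_0(\cC)$ for $\cC=M_m(\cA)$. In case (III), Proposition \ref{obstruction} gives the same for $\cC=\cc\otimes M_m(\cA)$. It does so in case (II) as well, because the irreducible representation $\rr_3\to\hh\subset M_2(\cc)$ maps the paravectors onto $\hh$. Now $[1]=0$ means that there is an invertible $l\times(l+1)$ matrix over $\cC$ for some $l\geq1$. In each case $\cC$ is a unital subalgebra of a matrix algebra over $\cA$. Hence (I) fails.

Conversely, suppose that $\cA^l\cong\cA^{l+p}$ as right modules, with $l,p\geq1$. Then $\cA^k\cong\cA^{k+p}$ for all $k\geq l$, and so $\cA^m\cong\cA^{2m}$ for $m=lp$. Thus $M_m(\cA)$ satisfies Assumption \ref{ASS}. By Theorem \ref{unitary} and Corollary \ref{clifford}, statements (II), (III) and (IV) all fail.
\end{proof}

\begin{corollary}\label{trace}
(I) Every tuple of Hermitian matrices has nonempty Clifford spectrum. The same holds for self-adjoint elements of any $C^*$-algebra with a tracial state, such as the tracial probability spaces of free probability.

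(II) For $d\geq3$, a von Neumann algebra contains a self-adjoint $d$-tuple with empty Clifford spectrum if and only if it is properly infinite.

(III) Among the Cuntz algebras $\mathcal O_k$, $2\leq k\leq\infty$, exactly $\mathcal O_2$ contains such a tuple.
\end{corollary}

\begin{proof}
A tracial state induces a homomorphism $K_0(\cA)\to\rr$ that sends $[1]$ to $1$. This gives (I). A properly infinite von Neumann algebra satisfies Assumption \ref{ASS}, and every other von Neumann algebra has a tracial state. This gives (II). Finally, $\mathcal O_2$ satisfies Assumption \ref{ASS}, while $[1]\neq0$ in $K_0(\mathcal O_k)$ for $k>2$ by \cite{Cuntz}.
\end{proof}

\begin{remark}
For Banach modules $\hh\otimes V$ the answer depends on the geometry of $V$. Operators with empty left spectrum exist when $V$ is $\ell^p$, $L^p[0,1]$ or $C[0,1]$. They do not exist when $V$ is the James space, since $V^m$ then has codimension $m$ in its bidual. If one does not pass to matrices over $\cA$, a gap remains between the necessary condition of Proposition \ref{obstruction} and the sufficient Assumption \ref{ASS}. We do not know the exact condition in that case.
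\end{remark}

\begin{remark}
The quaternionic and self-adjoint examples are stable under small perturbations in norm, since their resolvents are uniformly bounded. They also occur arbitrarily close to commuting tuples. Let $(T_1,T_2,T_3)$ have empty Clifford spectrum, and let $X_1,X_2,X_3$ be commuting bounded self-adjoint operators. For every $\varepsilon>0$ the triple $X_a\otimes1+\varepsilon\,1\otimes T_a$ has empty Clifford spectrum. Indeed, by the spectral theorem its localizer is a direct integral of localizers of $(\varepsilon T_1,\varepsilon T_2,\varepsilon T_3)$.
\end{remark}

\begin{remark}
The unitary operator of Theorem \ref{unitary} on $\hh\otimes\cH$ has a nonempty $S$-spectrum and a spectral measure on it \cite{ACK}. The self-adjoint triple of Theorem \ref{vector} has a nonempty monogenic spectrum, the support of its Weyl calculus \cite{Jefferies}. So neither of these spectra can be replaced in general by the set of $s$ for which $s-T$ fails to be invertible.
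\end{remark}

\end{document}
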